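\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,url,fullpage,theorem,mathtools}
\usepackage[utf8]{inputenc}

{\theorembodyfont{\slshape}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}}

{\theorembodyfont{\upshape}
\newtheorem{remark}[proposition]{Remark}}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\qed{\hfill$\square$}

\title{Collinear CM-points: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Luca and Masser proved that only finitely many triples of distinct CM-points lie on non-special straight lines. They derived this from Pila's Andr\'e--Oort theorem and from a lemma on modular functions whose proof takes thirty pages. We prove that lemma in about two pages. After a suitable choice of cusp, made by the Chinese Remainder Theorem, it is enough to compare orders of poles.
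\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}
\label{sintr}

Let $j$ be the modular invariant on the upper half-plane~$\HH$. Its values at the quadratic points of~$\HH$ are the \textsl{singular moduli}, and a \textsl{CM-point} of~$\C^2$ is a pair of singular moduli. Andr\'e~\cite{An98} determined in 1998 which plane curves carry infinitely many CM-points. The straight lines among them, called \textsl{special}, are the diagonal ${x=y}$ and the lines ${x=\xi}$ and ${y=\xi}$ with $\xi$ a singular modulus. Andr\'e's theorem was made effective by K\"uhne~\cite{Ku12} and by Bilu, Masser and Zannier~\cite{BMZ13}, and was extended to subvarieties of~$\C^n$ by Pila~\cite{Pi11}. The CM-points on non-special lines defined over~$\Q$ were found in~\cite{ABP15}.

Bilu, Luca and Masser~\cite{BLM17} considered all non-special lines at once. Following them, we say that three CM-points form a \textsl{collinear triple} if they are pairwise distinct and some non-special straight line contains them all. The purpose of this article is to give a short proof of their theorem.

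\begin{theorem}[Bilu, Luca, Masser]
\label{thcoli}
The set of collinear triples of CM-points is finite.
\end{theorem}

Collinearity of the points $(x_1,y_1)$, $(x_2,y_2)$, $(x_3,y_3)$ is expressed by the equation
\begin{equation}
\label{edet}
\begin{vmatrix}
1&1&1\\
x_1&x_2&x_3\\
y_1&y_2&y_3
\end{vmatrix}=0.
\end{equation}
In~\cite{BLM17} Pila's theorem is applied to this hypersurface. That reduces Theorem~\ref{thcoli} to a ``Main Lemma'', which says that~\eqref{edet} has only the evident non-constant solutions in functions $j(\gamma z)$, with ${\gamma\in\GL_2^+(\Q)}$, and singular moduli. The Main Lemma is the hard part. Its proof, the only one known to us, fills Sections~4--12 of~\cite{BLM17}. It is a long case analysis of $q$-expansions, and it uses the coefficients $744$, $196884$ and $21493760$ of~$j$, sums of roots of unity, the tables of singular moduli of degrees~$1$ and~$2$, and the main result of~\cite{ABP15}.

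We keep the appeal to Pila's theorem and replace the proof of the Main Lemma. Let ${x_k=f_k}$, ${y_k=g_k}$ be a solution in functions, so that
$$
(f_1-f_3)(g_2-g_3)=(f_2-f_3)(g_1-g_3).
$$
If $f_1$ is non-constant and ${f_1\ne g_1}$, we look for a cusp where the pole of~$f_1$ has at least \textsl{twice} the order of the poles of $f_2$, $f_3$ and~$g_1$. At such a cusp the left-hand side grows faster than the right-hand side, apart from one boundary case that is easily excluded. To find the cusp one has to avoid three lines in~$\F_p^2$ for finitely many primes~$p$. This can fail only for ${p=2}$, and then the same argument works for~$f_2$ instead of~$f_1$.

Besides Pila's theorem, we use only textbook properties of~$j$ and of the modular polynomials. No result of~\cite{BLM17} is assumed, but several ideas come from there: the reduction to the Main Lemma, the notions of $j$-map and level, and the comparison of levels in the identity above after a change of variable. Lemma~7.2 of~\cite{BLM17} makes one of $f_1,f_2,f_3$ have a strictly larger pole than the other two. What is new here is to gain the factor~$2$ while also controlling~$g_1$. Our choice of the cusp is close in spirit to an argument of Pila and Tsimerman \cite[Section~4]{PT17}, who work prime by prime in the trees of lattices to find a point where exactly one of several functions $j(\gamma z)$ vanishes.

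Our proof of the Main Lemma uses no arithmetic of singular moduli, so arbitrary complex constants may be allowed in it. As a by-product, Theorem~\ref{thcoli} extends to isogeny classes; see Remark~\ref{risog}. As in~\cite{BLM17}, we obtain no explicit bound for the collinear triples.

\paragraph{Plan of the article}
Section~\ref{spila} contains the statement of Pila's theorem. In Section~\ref{sml} we formulate the Main Lemma and derive Theorem~\ref{thcoli} from it. The cusp is constructed in Sections~\ref{smat} and~\ref{slevel}, and the Main Lemma is proved in Section~\ref{sproof}.

\section{Special Varieties and Pila's Theorem}
\label{spila}

Let $\Phi_N$ be the modular polynomial of level~$N$. There is a finite set $C(N)$ of integer $2\times2$ matrices of determinant~$N$ such that
\begin{equation}
\label{ephi}
\Phi_N(j(z),Y)=\pm\prod_{\gamma\in C(N)}\bigl(Y-j(\gamma z)\bigr)\qquad(z\in\HH);
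\end{equation}
see \cite[Section~11]{Co89}. Recall also that ${j:\HH\to\C}$ is surjective.

Take a partition ${\{1,\ldots,n\}=S_0\cup S_1\cup\cdots\cup S_d}$, where ${d\ge0}$ and only~$S_0$ may be empty. For ${r\ge1}$ let $s_r$ be the least element of~$S_r$. Given complex numbers~$\xi_i$ and positive integers~$N_i$, let ${K\subseteq\C^n}$ be the set of points $(t_1,\ldots,t_n)$ satisfying
\begin{equation}
\label{espec}
t_i=\xi_i\quad(i\in S_0),\qquad
\Phi_{N_i}(t_{s_r},t_i)=0\quad(1\le r\le d,\ i\in S_r\smallsetminus\{s_r\}).
\end{equation}
The irreducible components of such sets~$K$ are the \textsl{weakly special varieties}. When all the~$\xi_i$ are singular moduli, the components are called \textsl{special}. In particular, a point all of whose coordinates are singular moduli is a special variety.

\begin{theorem}[Pila~\cite{Pi11}]
\label{thpila}
Let ${V\subseteq\C^n}$ be an algebraic set. Among the special varieties contained in~$V$, only finitely many are maximal with respect to inclusion.
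\end{theorem}

\section{Main Lemma and Deduction of Theorem~\ref{thcoli}}
\label{sml}

Let $\GL_2^+(\Q)$ be the group of rational $2\times2$ matrices of positive determinant. By a \textsl{$j$-map} we mean a function ${\HH\to\C}$ which is either constant or equal to ${j\circ\gamma}$ for some ${\gamma\in\GL_2^+(\Q)}$. (In~\cite{BLM17} the constants have to be singular moduli; here they are arbitrary.)

\begin{lemma}[``Main Lemma'']
\label{lmain}
Let $f_1,f_2,f_3$ be pairwise distinct $j$-maps, and let $g_1,g_2,g_3$ be pairwise distinct $j$-maps. Suppose that at least one of the six maps is non-constant and that
\begin{equation}
\label{ecolli}
\begin{vmatrix}
1&1&1\\
f_1&f_2&f_3\\
g_1&g_2&g_3
\end{vmatrix}=0
\end{equation}
identically on~$\HH$. Then ${f_k=g_k}$ for ${k=1,2,3}$.
\end{lemma}

We take this lemma for granted until the end of the section. Let ${V\subset\C^6}$ be the hypersurface~\eqref{edet}. Let ${U\subset\C^6}$ be the Zariski open set where $x_1,x_2,x_3$ are pairwise distinct, $y_1,y_2,y_3$ are pairwise distinct, and ${(x_1,x_2,x_3)\ne(y_1,y_2,y_3)}$.

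\begin{corollary}
\label{cmain}
A weakly special variety ${Z\subseteq V}$ of positive dimension does not meet~$U$.
\end{corollary}

\paragraph{Proof}
The variety~$Z$ is a component of a set~$K$ given by~\eqref{espec}, with ${d\ge1}$. Suppose that it meets~$U$. Since~$Z$ is irreducible, some point ${Q=(t_1,\ldots,t_6)\in Z\cap U}$ lies on no other component of~$K$.

Write ${t_{s_1}=j(\tau)}$. By~\eqref{ephi}, for ${i\in S_1}$ we have ${t_i=j(\gamma_i\tau)}$, where $\gamma_{s_1}$ is the identity and ${\gamma_i\in C(N_i)}$ for ${i\ne s_1}$. Define ${F:\HH\to\C^6}$ by
$$
F_i(z)=j(\gamma_iz)\quad(i\in S_1),\qquad F_i(z)=t_i\quad(i\notin S_1).
$$
Then ${F(\tau)=Q}$, and ${F(\HH)\subseteq K}$ by~\eqref{ephi}. For~$z$ near~$\tau$ the point $F(z)$ avoids the other components of~$K$, so it lies in ${Z\subseteq V}$. By analytic continuation, ${F(\HH)\subseteq V}$.

Write ${F=(f_1,f_2,f_3,g_1,g_2,g_3)}$. These $j$-maps are not all constant and satisfy~\eqref{ecolli}. Since ${F(\tau)\in U}$, the~$f_k$ are pairwise distinct, so are the~$g_k$, and ${f_k\ne g_k}$ for some~$k$. This contradicts the Main Lemma. \qed

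\paragraph{Proof of Theorem~\ref{thcoli}}
Let the CM-points $(x_k,y_k)$, ${k=1,2,3}$, form a collinear triple. The line through them is not special, so it is neither vertical, nor horizontal, nor the diagonal. Hence the point ${Q=(x_1,x_2,x_3,y_1,y_2,y_3)}$ lies in ${V\cap U}$. By Corollary~\ref{cmain}, the special variety~$\{Q\}$ is maximal in~$V$. Theorem~\ref{thpila} leaves finitely many possibilities for~$Q$. \qed

\begin{remark}
\label{risog}
Let ${\Sigma\subset\C}$ consist of the singular moduli and of the $j$-invariants in finitely many isogeny classes of complex elliptic curves. By work of Habegger and Pila~\cite{HP12,Pi14}, Theorem~\ref{thpila} remains true if ``special'' is replaced by ``weakly special and containing a point of~$\Sigma^n$''; see \cite[Theorem~2.10]{AEF25} for this formulation. The proof above therefore also shows that only finitely many triples of distinct points of~$\Sigma^2$ lie on lines other than the vertical lines, the horizontal lines and the diagonal.
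\end{remark}

\section{Primitive Matrices}
\label{smat}

A vector in~$\Z^2$ is \textsl{primitive} if its entries are coprime. A \textsl{primitive matrix} is an element of $\GL_2^+(\Q)$ whose entries are integers with greatest common divisor~$1$. Every element of $\GL_2^+(\Q)$ is proportional to a primitive matrix, and the two act on~$\HH$ in the same way.

For a prime~$p$ and an integer matrix~$A$, let ${\ker_pA\subseteq\F_p^2}$ be the kernel of~$A$ modulo~$p$. If~$A$ is primitive, then $\ker_pA$ is a line (a one-dimensional subspace) when ${p\mid\det A}$, and is zero otherwise. Since $\F_p^2$ contains ${p+1}$ lines, it cannot be covered by fewer than ${p+1}$ such kernels.

\begin{proposition}
\label{pcrt}
Let $A_1,\ldots,A_r$ be primitive matrices, where ${r\le3}$, and suppose that the kernels $\ker_2A_i$ do not cover~$\F_2^2$. Then there is ${B\in\SL_2(\Z)}$ such that the left column of every $A_iB$ is primitive.
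\end{proposition}

\paragraph{Proof}
For every prime~$p$ some non-zero vector of~$\F_p^2$ lies outside all the $\ker_pA_i$. For ${p=2}$ this is the hypothesis, and for odd~$p$ it holds because ${p+1>3}$. Put ${D=2\det A_1\cdots\det A_r}$. The Chinese Remainder Theorem gives ${v\in\Z^2}$ such that~$v$ and all the $A_iv$ are non-zero modulo every prime dividing~$D$. The greatest common divisor of the entries of~$v$ is prime to~$D$; dividing by it, we may assume that~$v$ is primitive. Modulo any other prime the~$A_i$ are invertible, so the $A_iv$ are non-zero there too. Thus every $A_iv$ is primitive, and any ${B\in\SL_2(\Z)}$ with left column~$v$ will do. \qed

\bigskip

The next proposition will serve when the hypothesis on the prime~$2$ fails. For a primitive matrix~$A$ we put ${A^\ast=(\det A)A^{-1}}$. This matrix has the same entries as~$A$ up to order and sign, so it is primitive as well.

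\begin{proposition}
\label{ptwo}
Let $A$ and~$A'$ be primitive matrices such that $\ker_2A$ and $\ker_2A'$ are distinct lines, and let~$C$ be a primitive matrix proportional to $A'A^\ast$. Then ${\ker_2C=\ker_2A^\ast}$.
\end{proposition}

\paragraph{Proof}
Since $\det A$ is even, ${AA^\ast\equiv0\bmod2}$. Hence, modulo~$2$, the image of~$A^\ast$ lies in $\ker_2A$, on which~$A'$ is injective. Therefore ${\ker_2(A'A^\ast)=\ker_2A^\ast}$. In particular $A'A^\ast$ is non-zero modulo~$2$, so it is an odd multiple of~$C$, and ${\ker_2C=\ker_2(A'A^\ast)}$. \qed

\section{Level of a $j$-Map}
\label{slevel}

Let ${f=j\circ A}$, where~$A$ is a primitive matrix, and let~$\delta$ be the greatest common divisor of the entries of its left column. Multiplication on the left by an element of $\SL_2(\Z)$ does not change~$f$, and a suitable one brings~$A$ to upper triangular form with diagonal entries~$\delta$ and ${\delta^{-1}\det A}$. Thus
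\begin{equation}
\label{elevel}
f(z)=j(mz+\mu),\qquad m=\frac{\delta^2}{\det A},\quad\mu\in\Q.
\end{equation}
Since ${j(z)=e^{-2\pi iz}+O(1)}$ as ${\operatorname{Im}z\to+\infty}$, we have
\begin{equation}
\label{egrowth}
f(it)=e^{-2\pi i\mu}e^{2\pi mt}+O(1)\qquad(t\to+\infty).
\end{equation}
In particular, the positive number~$m$ depends only on~$f$. It is called the \textsl{level} of~$f$. The constant $j$-maps are given level~$0$.

\begin{lemma}
\label{ldiff}
Let $f$ and~$g$ be distinct $j$-maps, of levels~$m$ and~$n$. Then, for some ${c\ne0}$,
$$
f(it)-g(it)\sim c\,e^{2\pi\max\{m,n\}t}\qquad(t\to+\infty).
$$
\end{lemma}

\paragraph{Proof}
This is trivial if ${m=n=0}$, and follows from~\eqref{egrowth} if ${m\ne n}$. If ${m=n>0}$, write ${f(z)=j(mz+\mu)}$ and ${g(z)=j(mz+\nu)}$. Then ${\mu-\nu\notin\Z}$ because ${f\ne g}$, and~\eqref{egrowth} gives the result with ${c=e^{-2\pi i\mu}-e^{-2\pi i\nu}}$. \qed

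\bigskip

We say that a $j$-map~$f$ \textsl{dominates} the $j$-maps $h_1,h_2,h_3$ if there is ${\gamma\in\GL_2^+(\Q)}$ such that ${f\circ\gamma}$ has level~$1$ and each ${h_i\circ\gamma}$ has level at most~$1/2$. This property is unaffected by a \textsl{change of variable}, that is, by composing all the maps with one element of $\GL_2^+(\Q)$.

\begin{lemma}
\label{ldom}
\begin{enumerate}
\item
\label{iconst}
Let $f$ be a non-constant $j$-map and let $h_1,h_2,h_3$ be $j$-maps different from~$f$. If some~$h_i$ is constant, then $f$ dominates $h_1,h_2,h_3$.

\item
\label{inonconst}
Let $f_1,f_2,f_3,g_1,g_2$ be non-constant $j$-maps such that $f_1,f_2,f_3$ are pairwise distinct, ${g_1\ne f_1}$ and ${g_2\ne f_2}$. Then $f_1$ dominates $f_2,f_3,g_1$, or $f_2$ dominates $f_1,f_3,g_2$.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
Consider first three $j$-maps $h_1,h_2,h_3$ different from~$j$, and write the non-constant ones as ${j\circ A_i}$ with $A_i$ primitive. We claim that
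\begin{equation}
\label{ecrit}
\text{if the kernels $\ker_2A_i$ do not cover $\F_2^2$, then $j$ dominates $h_1,h_2,h_3$.}
\end{equation}
Indeed, ${\det A_i\ge2}$ because ${h_i\ne j}$. Take~$B$ as in Proposition~\ref{pcrt}. Then ${j\circ B=j}$ has level~$1$, while ${j\circ(A_iB)}$ has level ${1/\det A_i\le1/2}$ by~\eqref{elevel}. This proves~\eqref{ecrit}.

In Part~\ref{iconst} we may assume, changing the variable, that ${f=j}$. There are at most two kernels, so~\eqref{ecrit} applies.

In Part~\ref{inonconst} we may assume that ${f_1=j}$, ${f_2=j\circ A}$, ${f_3=j\circ A'}$ and ${g_1=j\circ A''}$, with $A,A',A''$ primitive. Suppose that $f_1$ does not dominate $f_2,f_3,g_1$. By~\eqref{ecrit}, the kernels of $A,A',A''$ modulo~$2$ cover~$\F_2^2$, so they are three distinct lines. Let~$C$ be as in Proposition~\ref{ptwo}. The change of variable~$A^\ast$ turns $f_2$, $f_1$ and~$f_3$ into $j$, ${j\circ A^\ast}$ and ${j\circ C}$, respectively. Since ${\ker_2C=\ker_2A^\ast}$, the maps $f_1,f_3,g_2$ now give at most two different kernels. By~\eqref{ecrit}, they are dominated by~$f_2$. \qed

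\section{Proof of the Main Lemma}
\label{sproof}

Let the maps $f_k,g_k$ be as in Lemma~\ref{lmain}. The hypotheses and the conclusion are invariant under changes of variable, under permutations of the indices, and under interchanging the~$f_k$ with the~$g_k$.

\subsection{Domination is impossible}

We show first that
\begin{equation}
\label{enodom}
\text{no $f_k$ dominates the triple formed by the two other maps $f_\ell$ and by $g_k$.}
\end{equation}
Suppose that $f_1$ dominates $f_2,f_3,g_1$. After a change of variable, the levels $m_k$ of~$f_k$ and $n_k$ of~$g_k$ satisfy
$$
m_1=1,\qquad m_2,\,m_3,\,n_1\le\tfrac12.
$$
Write~\eqref{ecolli} as ${(f_1-f_3)(g_2-g_3)=(f_2-f_3)(g_1-g_3)}$ and apply Lemma~\ref{ldiff} to the four factors. This gives
\begin{equation}
\label{elevels}
1+\max\{n_2,n_3\}=\max\{m_2,m_3\}+\max\{n_1,n_3\}.
\end{equation}
If ${n_3\ge n_1}$, the left-hand side is at least ${1+n_3}$ and the right-hand side is at most ${\frac12+n_3}$, which is absurd. Hence ${n_1>n_3}$, and in particular
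\begin{equation}
\label{egone}
\text{$g_1$ is non-constant.}
\end{equation}
The right-hand side of~\eqref{elevels} is now ${\max\{m_2,m_3\}+n_1\le1}$. This forces ${n_2=n_3=0}$ and ${\max\{m_2,m_3\}=\frac12}$; say, ${m_2=\frac12}$. So $f_2$ is non-constant and $g_2$ is constant. By Lemma~\ref{ldom}(\ref{iconst}), the map $f_2$ dominates $f_1,f_3,g_2$. But then the argument leading to~\eqref{egone}, with the indices~$1$ and~$2$ interchanged, shows that $g_2$ is non-constant. This contradiction proves~\eqref{enodom}.

\subsection{Conclusion}

By~\eqref{enodom} and Lemma~\ref{ldom}(\ref{iconst}), if $f_k$ is non-constant then so is~$g_k$. The converse holds by symmetry. In particular, the~$f_k$ are not all constant.

If some~$f_\ell$ is constant, then~\eqref{enodom} and Lemma~\ref{ldom}(\ref{iconst}) show that ${f_k=g_k}$ whenever $f_k$ is non-constant. If no~$f_\ell$ is constant, then~\eqref{enodom} and Lemma~\ref{ldom}(\ref{inonconst}) show that ${f_k\ne g_k}$ for at most one~$k$. In both cases we can number the maps so that ${f_1=g_1}$ is non-constant and
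\begin{itemize}
\item
either ${f_2=g_2}$,
\item
or $f_2,f_3,g_2,g_3$ are all constant.
\end{itemize}
Subtracting the second row of~\eqref{ecolli} from the third and expanding, we find
\begin{equation}
\label{elast}
(f_1-f_3)(g_2-f_2)=(f_1-f_2)(g_3-f_3).
\end{equation}
If $f_2,f_3,g_2,g_3$ are constant, evaluate~\eqref{elast} at a point where the surjective map~$f_1$ takes the value~$f_2$. We get ${(f_2-f_3)(g_2-f_2)=0}$. Thus ${f_2=g_2}$ in either case. Since ${f_1\ne f_2}$, equation~\eqref{elast} now gives ${f_3=g_3}$. This proves the Main Lemma, and with it Theorem~\ref{thcoli}. \qed

\end{document}
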